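\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Pseudorandom Discrepancy Bounds via Pessimistic Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pesenti and Vladu on
pseudorandom Koml\'os instances: a coloring of discrepancy
$O(1+\sqrt{\lambda\log n})$ can be found deterministically in polynomial time.
The proof tracks a single number, a weighted sum of \emph{roots of Chernoff
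bounds}. The same algorithm gives their bound for Beck--Fiala instances, and it
applies to rectangular matrices.
\end{abstract}

\section{Introduction}

A basic task in discrepancy theory is to find, for a given matrix $A$, a coloring
$x\in\{\pm1\}^n$ that makes $\|Ax\|_\infty$ small. In the Koml\'os problem, the
columns of $A$ have $\ell_2$-norm at most $1$. In the Beck--Fiala problem, they
have entries in $\{0,\pm1\}$, at most $s$ of which are nonzero.

Many algorithms for these problems follow a plan that goes back to Beck and
Fiala~\cite{BF81}. A fractional coloring moves from the center of the hypercube
to a corner, orthogonally to the rows that are about to exceed their budget. The
difficulty is to show that such rows remain few compared with the number of
coordinates that can still move.

Potukuchi~\cite{P20} found that a spectral assumption on $A$ helps here. Writing
$A^{\odot2}$ for the entrywise square of $A$, let
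\[
  \lambda(A):=\max\bigl\{\|A^{\odot2}z\|_2:\ \|z\|_2\le1,\ \ip{z}{\one}=0\bigr\}.
\]
He obtained discrepancy $O(\sqrt s+\lambda(A))$ for set systems of degree $s$.
Pesenti and Vladu~\cite{PV23} then used their regularization framework to give a
deterministic algorithm with discrepancy $O(1+\sqrt{\lambda(A)\log n})$ on
$n\times n$ Koml\'os instances, and
$O(\sqrt s+\min(\sqrt{\lambda(A)\log n},\lambda(A)))$ on Beck--Fiala instances.

\subsection{Our contribution}

We reprove both bounds of~\cite{PV23}, including the deterministic
polynomial-time algorithm (Theorems~\ref{thm:komlos} and~\ref{thm:bf}). The proof
uses only one-variable calculus and the spectral theorem. It rests on two
observations.

\begin{itemize}
\item The Chernoff bound for rounding $x$ at random is a product of affine
functions of the coordinates of $x$. After taking a fixed root, any nonnegative
combination of such products is concave in most directions. This holds regardless
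of the size of the entries, so one lemma serves for all rows at all scales.

\item If each row enters the combination in proportion to its \emph{initial}
squared norm, then one sum controls the number of endangered rows at all times.
There is no need to sort the rows into groups with separate potentials.
\end{itemize}

\subsection{Related work}

Bansal~\cite{B10} and Lovett and Meka~\cite{LM15} made Spencer's
theorem~\cite{S85} constructive by means of random walks. Banaszczyk's
$O(\sqrt{\log n})$ bound for the Koml\'os problem~\cite{B98} was made
constructive by Bansal, Dadush and Garg~\cite{BDG19}, and deterministic by Levy,
Ramadas and Rothvoss~\cite{LRR17}. Bansal, Laddha and Vempala~\cite{BLV22}
recovered Potukuchi's bound with a barrier potential.

Much has happened since~\cite{PV23}. Bansal and Jiang~\cite{BJ25} improved
Banaszczyk's bound, and Guo, Fang and Lu~\cite{GFL26a} proved the Koml\'os
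conjecture, which asserts that discrepancy $O(1)$ is always possible. Elementary
proofs are due to Karingula and Lovett~\cite{KL26} and Hollom~\cite{H26}. To our
knowledge, these existence proofs do not give efficient algorithms. By a different
method, Guo, Fang and Lu~\cite{GFL26b} also achieved discrepancy $O(1)$ in
deterministic polynomial time. Their algorithm was improved by Li~\cite{L26} and
by Akbas and Sra~\cite{AS26}, and its analysis was simplified by
Bansal~\cite{B26}. This result implies the theorems proved here, so our
contribution is the simplicity of the argument and not a new bound.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the idea and compares it with earlier proofs.
The proof itself occupies Section~\ref{sec:framework}, which treats one step of
the walk, and Section~\ref{sec:main}, which treats the whole walk.
Section~\ref{sec:discussion} records two by-products.

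\subsection{Notations}

We write $A_i$ for the $i$-th row of $A\in\R^{m\times n}$ and $\R^F$ for the
vectors of $\R^n$ supported on $F\subseteq[n]$. Logarithms are natural. We assume
$m\ge2$, adding a zero row if necessary. The \emph{active} coordinates of
$x\in[-1,1]^n$ are
\[
  F(x):=\{j\in[n]:|x_j|\le1-1/n\}.
\]
As in~\cite{PV23}, algorithms compute with real numbers, and may evaluate
elementary functions and diagonalize symmetric matrices.

\section{Technical overview: counting tight rows with one potential}
\label{sec:overview}

Call a row \emph{tight} if it has nearly used up its discrepancy budget. We always
move orthogonally to the tight rows, and we want at most $k/4$ of them when $k$
coordinates are active. To this end we assign weights to the rows, keep their sum
below a small constant, and show that most tight rows weigh at least $1/k$.

\paragraph{Keeping the sum small.}
Let $M(x)$ be the Chernoff bound on the probability that a given row becomes tight
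when the active coordinates of $x$ are rounded independently. If $g$ is the
gradient of $\log M$, the product form of $M$ gives
\[
  \nabla^2M^\gamma=\gamma M^\gamma\bigl(\gamma\,gg^\top-\diag(g^{\odot2})\bigr).
\]
For small $\gamma$ the diagonal term wins in most directions, even after summing
over the rows. We take $\gamma=1/20$.

\paragraph{Making tight rows heavy.}
A row that is already tight has $M\ge1$. Let $v_i$ be the squared norm of row $i$
on the active coordinates, and let $\rho_i=\|A_i\|_2^2/n$. Pseudorandomness says
that $v_i\le k\rho_i+O(\lambda(A))$ for most rows. A coefficient of order
$\rho_i/v_i$ in front of $M^\gamma$ is therefore large enough, until $v_i$ falls
to $O(\lambda(A))$. From then on we use the coefficient $1$.

The coefficient grows as the row shrinks. We pay for this by extending the budget
of the row whenever its norm halves, which makes $M$ small again. Since
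$\sum_i\rho_i\le1$, the extensions can be chosen to add up to $O(1)$, except for
the last one, which is $O(\sqrt{\lambda(A)\log m})$.

\subsection{Comparison with existing approaches}

\paragraph{Comparison with~\cite{P20,BLV22,PV23}.}
These proofs divide the rows into classes according to their initial norm.
In~\cite{PV23}, each of the $O(\log n)$ classes has its own
$\ell_{1/2}$-regularized maximum. The available dimensions are shared among the
classes, their first-order terms have to be controlled simultaneously, and their
increases are summed by parts. Small rows need a second kind of potential, applied
to a truncated matrix. We keep Potukuchi's counting argument
(Lemma~\ref{lem:typical}) and the change of regime at $v_i\approx\lambda(A)$.
Everything else is replaced by one explicit sum that no step increases.

\paragraph{Comparison with~\cite{GFL26b,B26}.}
These works also count tight rows through weights. To do so on arbitrary
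instances, they maintain the top eigenvalue of a weighted Gram matrix of the
vectors $A_i^{\odot2}$. The simplest account we know is~\cite{B26}. Besides the
trace argument that we use in Lemma~\ref{lem:step}, it needs the Perron--Frobenius
theorem, the second-order perturbation formula for an eigenvalue, a second
spectral estimate to control the motion of the eigenvector, and monotonicity of
the eigenvalue as rows change class. It works in continuous time on Beck--Fiala
instances, and general matrices further require deleting dominant entries. Our
proof needs none of these steps. Its coefficients $\rho_i/v_i$ were suggested by
that Gram matrix: they amount to tracking its bilinear form at the single pair
$(\one,\one_F)$, where $F$ is the active set.

\paragraph{Relation to~\cite{R88,BDG19,LRR17}.}
The product $M$ is Raghavan's pessimistic estimator~\cite{R88}. The trace argument
comes from~\cite{BDG19,LRR17}. There, concavity is created by adding a quadratic
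term to the discrepancy, which forces a separate treatment of large entries.
Taking a root of $M$ replaces both devices. Restarting a weight when a norm halves
is a form of the doubling trick from online learning.

\section{The pessimistic estimator framework}
\label{sec:framework}

\subsection{Pessimistic estimators}

\begin{definition}
For $a\in\R^n$, $x\in[-1,1]^n$ and $F\subseteq[n]$, let
\[
  M_a(x,F):=\prod_{j\in F}(\cosh a_j+x_j\sinh a_j)\prod_{j\notin F}e^{a_jx_j}.
\]
\end{definition}

This equals $\E\,e^{\ip{a}{\xi}}$, where $\xi$ is obtained from $x$ by replacing
the coordinates in $F$ with independent random signs of the same means. The next
lemma is Jensen's inequality together with Hoeffding's lemma.

\begin{lemma}\label{lem:chernoff}
If $F'\subseteq F$, then
\[
  e^{\ip{a}{x}}\le M_a(x,F')\le M_a(x,F)
  \le\exp\Bigl(\ip{a}{x}+\frac12\sum_{j\in F}a_j^2\Bigr).
\]
\end{lemma}

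\begin{proof}
The function $f(t)=\log(\cosh t+x_j\sinh t)$ has $f(0)=0$, $f'(0)=x_j$ and
$f''=1-(f')^2\in[0,1]$. Hence $a_jx_j\le f(a_j)\le a_jx_j+a_j^2/2$. Apply this to
each factor.
\end{proof}

\subsection{One step of the walk}

\begin{lemma}\label{lem:step}
Let $x\in[-1,1]^n$, $F=F(x)$ and $k=|F|\ge4$. Given finitely many vectors
$a_\ell\in\R^n$ and numbers $c_\ell\ge0$, let
\[
  \Psi(y):=\sum_\ell c_\ell\,M_{a_\ell}(y,F)^{1/20}.
\]
In any subspace of $\R^F$ of codimension at most $k/4$, one can find in polynomial
time a vector $\delta$ such that $\|\delta\|_2=n^{-2}$, $\ip{x}{\delta}\ge0$ and
$\Psi(x+\delta)\le\Psi(x)$.
\end{lemma}

\begin{proof}
Let $\delta\in\R^F$ have norm $n^{-2}$, so that $x+\delta\in[-1,1]^n$. Let
$\psi_\ell$ be the $\ell$-th term of $\Psi(x)$. Moving to $x+\delta$ multiplies
this term by $\prod_{j\in F}(1+g_{\ell j}\delta_j)^{1/20}$, where
\[
  g_{\ell j}:=\frac{\tanh a_{\ell j}}{1+x_j\tanh a_{\ell j}},
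  \qquad |g_{\ell j}|\le\frac1{1-|x_j|}\le n.
\]
Put $L=\sum_jg_{\ell j}\delta_j$ and $Q=\sum_jg_{\ell j}^2\delta_j^2$. Since
$\sum_j|g_{\ell j}\delta_j|\le n^{-1/2}<1$, both $|L|$ and $Q$ are less than $1$.
For $|t|<1$ we have $\log(1+t)\le t-t^2/4$ and $e^t\le1+t+t^2$. The multiplier is
thus at most
\[
  \exp\Bigl(\frac L{20}-\frac Q{80}\Bigr)
  \le1+\frac L{20}-\frac Q{80}+\frac{L^2}{200}+\frac{Q^2}{3200}
  \le1+\frac L{20}+\frac{L^2-2Q}{200}.
\]
Let $G=\sum_\ell\psi_\ell\,g_\ell g_\ell^\top\in\R^{F\times F}$, and let $D$ be its
diagonal part. Summing over $\ell$ gives
\begin{equation}\label{eq:step}
  \Psi(x+\delta)-\Psi(x)\le
  \frac1{20}\Bigl\langle\sum_\ell\psi_\ell\,g_\ell,\delta\Bigr\rangle
  +\frac1{200}\,\delta^\top(G-2D)\delta.
\end{equation}

Write $G=D^{1/2}RD^{1/2}$ with $R=D^{-1/2}GD^{-1/2}$, inverting only the nonzero
entries of $D$. (If $D_{jj}=0$, then row and column $j$ of $G$ vanish.) The matrix
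$R$ is positive semidefinite with trace at most $k$, so fewer than $k/2$ of its
eigenvalues exceed $2$. If $D^{1/2}\delta$ is orthogonal to their eigenvectors,
then $\delta^\top G\delta\le2\,\delta^\top D\delta$. Require also that $\delta$ lie
in the given subspace and that the linear term in~\eqref{eq:step} vanish.
Altogether these are fewer than $k/2+k/4+1\le k$ homogeneous linear equations.
Take a nonzero solution, scale it to norm $n^{-2}$, and choose its sign so that
$\ip{x}{\delta}\ge0$.
\end{proof}

\section{Discrepancy bounds for pseudorandom instances}
\label{sec:main}

For $m=n$, the following are the main results of~\cite{PV23}.

\begin{theorem}[Koml\'os instances]\label{thm:komlos}
Given $A\in\R^{m\times n}$ with columns of $\ell_2$-norm at most $1$, one can find
in deterministic polynomial time a coloring $x\in\{\pm1\}^n$ with
\[
  \|Ax\|_\infty=O\bigl(1+\sqrt{\lambda(A)\log m}\bigr).
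\]
\end{theorem}

\begin{theorem}[Beck--Fiala instances]\label{thm:bf}
Given $A\in\{0,\pm1\}^{m\times n}$ with at most $s$ nonzero entries per column,
one can find in deterministic polynomial time a coloring $x\in\{\pm1\}^n$ with
\[
  \|Ax\|_\infty=O\bigl(\sqrt s+\min(\sqrt{\lambda(A)\log m},\,\lambda(A))\bigr).
\]
\end{theorem}

\subsection{The algorithm and notations}

Fix $A$ as in Theorem~\ref{thm:komlos}, and set
\[
  \lambda:=\lambda(A)+\frac1m,\qquad
  \rho_i:=\frac{\|A_i\|_2^2}{n},\qquad
  v_i(F):=\sum_{j\in F}A_{ij}^2 .
\]
The bound on the columns gives $\sum_i\rho_i\le1$. Pseudorandomness is used only
in the next lemma.

\begin{lemma}[after~\cite{P20}]\label{lem:typical}
Let $F\subseteq[n]$ have size $k$, and call row $i$ \emph{typical} if
\[
  v_i(F)\le\min(16,\ k\rho_i+4\lambda).
\]
Then all but at most $k/8$ rows are typical.
\end{lemma}

\begin{proof}
Since $\sum_iv_i(F)\le k$, at most $k/16$ rows have $v_i(F)>16$. The vector
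$z=\one_F-\frac kn\one$ is orthogonal to $\one$ and has $\|z\|_2^2\le k$, so
$\sum_i(v_i(F)-k\rho_i)^2=\|A^{\odot2}z\|_2^2\le\lambda^2k$. Hence at most $k/16$
rows have $v_i(F)>k\rho_i+4\lambda$.
\end{proof}

\paragraph{Levels.}
Let $\sigma_p:=2^{3-p}$, and let $P$ be the least positive integer with
$\sigma_P^2\le32\lambda$. Given $F$, the \emph{level} of row $i$ is the largest
$p\in\{1,\dots,P\}$ with $v_i(F)\le\sigma_p^2$. If there is none, that is, if
$v_i(F)>16$, the level is $0$. At level $p\ge1$, the row is allowed $u_p$ standard
deviations and has coefficient $\alpha_{i,p}$, where
\[
  (u_p,\ \alpha_{i,p}):=
  \begin{cases}
    (20p,\ 4^p\rho_i)&\text{if }1\le p<P,\\
    (20\sqrt{\log m},\ 1)&\text{if }p=P.
  \end{cases}
\]
The \emph{budgets} are $b_0:=0$ and $b_p:=b_{p-1}+(u_p+1)\sigma_p$. A row $i$ at
level $p$ is \emph{tight} at $x$ if $|\ip{A_i}{x}|\ge b_p-\sigma_p$. In
particular, rows at level $0$ are always tight.

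\paragraph{The potential.}
Rows at level $0$ have weight $0$. With $\eta_p:=u_p/\sigma_p$, a row at level
$p\ge1$ has weight
\[
  w_i(x,F):=\alpha_{i,p}\sum_{\varepsilon=\pm1}
  \Bigl(e^{-\eta_p(b_p-\sigma_p)}\,M_{\varepsilon\eta_pA_i}(x,F)\Bigr)^{1/20}.
\]
Let $\Phi(x,F):=\sum_iw_i(x,F)$. Levels depend only on $F$, so $\Phi(\cdot,F)$ has
the form required by Lemma~\ref{lem:step}.

\begin{algorithm}[ht]
\caption{Coloring a pseudorandom instance}
\label{alg:walk}
\begin{algorithmic}[1]
\STATE Let $x:=0$ and $F:=[n]$.
\WHILE{$|F|\ge4$}
  \STATE Let $S$ be the space of vectors in $\R^F$ orthogonal to all tight rows.
  \STATE Obtain $\delta\in S$ from Lemma~\ref{lem:step}, applied to $\Phi(\cdot,F)$.
  \STATE Set $x:=x+\delta$, and then $F:=F(x)$.
\ENDWHILE
\RETURN a nearest point $x^*\in\{\pm1\}^n$ to $x$.
\end{algorithmic}
\end{algorithm}

\subsection{Counting the tight rows}

We must show that line 4 of Algorithm~\ref{alg:walk} can always be carried out.
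The next two lemmas concern any state $(x,F)$ that the algorithm reaches on
line~2. Inactive coordinates never move, so $F$ only shrinks and levels only
increase. We say that a row \emph{enters} level $p$ at the first state in which it
has that level, which may be the initial state.

\begin{lemma}\label{lem:budget}
A row at level $p$ satisfies $|\ip{A_i}{x}|\le b_p$. When it enters a level
$p\ge1$, it satisfies $|\ip{A_i}{x}|\le b_{p-1}$.
\end{lemma}

\begin{proof}
Both claims hold at $x=0$. Consider a step that starts with row $i$ at level $q$.
If the row is tight, then $\ip{A_i}{x}$ does not change. Otherwise $q\ge1$,
$|\ip{A_i}{x}|<b_q-\sigma_q$ and
$|\ip{A_i}{\delta}|\le\sigma_q\|\delta\|_2\le\sigma_q$. In both cases the step ends
with $|\ip{A_i}{x}|\le b_q$. Both claims follow by induction, as the budgets
increase with the level.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\Phi(x,F)\le1/8$. Consequently, if $k=|F|\ge4$, then at most $k/4$ rows
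are tight.
\end{lemma}

\begin{proof}
Updating $x$ does not increase $\Phi$, by the choice of $\delta$. Updating $F$ does
not increase the weight of a row that keeps its level, by
Lemma~\ref{lem:chernoff}. So $\Phi$ is at most the sum of all the weights that rows
have had on entering a level. When row $i$ enters level $p\ge1$,
Lemmas~\ref{lem:chernoff} and~\ref{lem:budget} give
\[
  e^{-\eta_p(b_p-\sigma_p)}M_{\pm\eta_pA_i}(x,F)
  \le\exp\Bigl(-\eta_p(b_p-\sigma_p-b_{p-1})+\frac{\eta_p^2\sigma_p^2}2\Bigr)
  =e^{-u_p^2/2}.
\]
A row enters each level at most once, and $\sum_i\rho_i\le1$. Therefore
\begin{equation}\label{eq:total}
  \Phi(x,F)\le\sum_{i=1}^m\sum_{p=1}^P2\alpha_{i,p}\,e^{-u_p^2/40}
  \le2\sum_{p\ge1}4^pe^{-10p^2}+2m^{-9}\le\frac18 .
\end{equation}

Now let row $i$ be tight and typical. Its level $p$ is at least $1$, and the first
inequality of Lemma~\ref{lem:chernoff} gives $w_i(x,F)\ge\alpha_{i,p}$. We claim
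that $\alpha_{i,p}\ge1/k$. This is clear for $p=P$. For $p<P$ we have
$v_i(F)>\sigma_p^2/4$ and $4\lambda<\sigma_p^2/8$, so
\[
  k\rho_i\ge v_i(F)-4\lambda>\sigma_p^2/8\ge4^{-p},
\]
as claimed. By~\eqref{eq:total}, at most $k/8$ typical rows are tight. By
Lemma~\ref{lem:typical}, at most $k/8$ rows are not typical.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
By Lemma~\ref{lem:count}, the space $S$ always has codimension at most $|F|/4$ in
$\R^F$, so Lemma~\ref{lem:step} applies in every iteration. Each iteration
increases $\|x\|_2^2$ by at least $n^{-4}$, so there are at most $n^5$ of them. At
the end at most three coordinates are active, and the others are within $1/n$ of
$\pm1$. Thus $\|x^*-x\|_1\le4$. Since $|A_{ij}|\le1$, Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:final}
  \|Ax^*\|_\infty\le4+b_P=4+b_{P-1}+(20\sqrt{\log m}+1)\,\sigma_P.
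\end{equation}
It remains to note that $b_{P-1}\le\sum_{p\ge1}(20p+1)2^{3-p}=328$ and
$\sigma_P^2\le32(\lambda(A)+1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bf}]
We may assume $1\le s\le m$. Run the algorithm on $A/\sqrt s$, for which
$\lambda=\lambda(A)/s+1/m$. By Theorem~\ref{thm:komlos},
$\|Ax^*\|_\infty=O(\sqrt s+\sqrt{\lambda(A)\log m})$.

The same coloring satisfies the other bound. By Lemma~\ref{lem:budget}, we have
$|\ip{A_i}{x}|\le b_{P-1}\sqrt s$ while row $i$ is below level $P$, and also when
it enters level $P$. At that moment it has at most
$s\sigma_P^2\le32(\lambda(A)+1)$ nonzero entries on active coordinates, and each of
these coordinates ends within $2$ of its current value. Hence
$\|Ax^*\|_\infty\le328\sqrt s+64(\lambda(A)+1)+4$.
\end{proof}

\section{Discussion on the bounds of Banaszczyk and Spencer}
\label{sec:discussion}

The framework of~\cite{PV23} also recovers two classical bounds. Up to constant
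factors, so does Algorithm~\ref{alg:walk}.

\paragraph{Banaszczyk's bound.}
We always have $\sigma_P\le4$. So~\eqref{eq:final} gives discrepancy
$O(\sqrt{\log m})$ on every Koml\'os instance, with no change to the algorithm.

\paragraph{Spencer's theorem.}
Let $A\in[-1,1]^{m\times n}$ with $m\ge n$. Run the algorithm on $A/\sqrt n$ with
$\rho_i:=1/n$ and $\lambda:=1/m$. Then $v_i(F)\le|F|/n$, so every row is typical.
The only other change is that $\sum_i\rho_i=m/n$. To compensate, multiply $u_p$ by
$\sqrt{\log(em/n)}$ for $p<P$. Since $(m/n)(em/n)^{-10p^2}\le e^{-10p^2}$, the
bound~\eqref{eq:total} still holds, and~\eqref{eq:final} yields
$\|Ax^*\|_\infty=O(\sqrt{n\log(2m/n)})$.

\end{document}
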